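\documentclass[12pt,a4paper,leqno]{amsart}

\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumerate}
\usepackage{hyperref}

\newcommand{\Fb}{\mathbb{F}}
\newcommand{\Gb}{\mathbb{G}}
\newcommand{\Pb}{\mathbb{P}}
\newcommand{\Qb}{\mathbb{Q}}
\newcommand{\Zb}{\mathbb{Z}}
\newcommand{\Ac}{\mathcal{A}}
\newcommand{\Oc}{\mathcal{O}}
\newcommand{\Xfr}{\mathfrak{X}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\SH}{\mathrm{SH}}
\newcommand{\Sm}{\mathrm{Sm}}
\newcommand{\Spec}{\mathrm{Spec}}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\mot}{\mathrm{mot}}
\newcommand{\Sq}{\mathrm{Sq}}
\newcommand{\Pow}{\mathrm{P}}
\newcommand{\Bow}{\mathrm{B}}
\newcommand{\bi}{{\star,\star}}
\DeclareMathOperator*{\colim}{colim}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
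\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\title[Motivic Steenrod operations via specialization]{Motivic Steenrod operations at the characteristic via specialization}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Annala and Elmanto that the mod-$p$ motivic cohomology of $\Fb_p$-schemes carries power operations satisfying the Adem relations, the Cartan formula and instability in every bidegree. Their proof passes to an infinitely ramified extension of $\Zb_p$ in order to remove an unwanted summand from the nearby cycles of motivic cohomology. We stay over $\Zb_p$ and show that this summand is an ideal stable under Voevodsky's operations, so that one can divide by it. In particular, the operations defined earlier by Primozic already satisfy all the relations.
\end{abstract}

\maketitle

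\tableofcontents

\section{Must one ramify?}

Steenrod built his operations out of the cyclic group of order $p$, and Voevodsky \cite{Voe03} did the same for motivic cohomology. In characteristic $p$ the group is of no help, because its geometric classifying space is contractible. So one borrows the operations from characteristic zero and carries them across $\Spec(\Zb_p)$.

The operations survive the trip \cite{FS,Pri}, but for some years their relations appeared not to. Annala and Elmanto \cite{AE} recovered the relations by travelling through $\Zb_p[p^{1/p^\infty}]$ instead. We show that the direct route works too.

\subsection{The main theorem}

Write $H^{a,b}_{\mot}(X)=H^a_{\mot}(X;\Fb_p(b))$ for the motivic cohomology of Elmanto and Morrow \cite{EM}. It is defined for quasicompact quasiseparated (qcqs) schemes over a field, and is the usual theory on smooth ones. For Noetherian schemes, the following is \cite[Theorem 1.1]{AE}.

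\begin{thm}\label{thm:main}
Let $p$ be a prime. On qcqs $\Fb_p$-schemes there are natural additive operations
\begin{align*}
\Pow^n&\colon H^{a,b}_{\mot}\to H^{a+2n(p-1),\,b+n(p-1)}_{\mot},\\
\Bow^n&\colon H^{a,b}_{\mot}\to H^{a+2n(p-1)+1,\,b+n(p-1)}_{\mot},
\end{align*}
for $n\geq0$, with the following properties.
\begin{enumerate}
\item $\Pow^0=\Id$ and $\Bow^n=\beta\Pow^n$, where $\beta$ is the Bockstein.
\item (Adem relations.) If $0<m<pn$, then
\[
\Pow^m\Pow^n=\sum_{t=0}^{\lfloor m/p\rfloor}(-1)^{m+t}\binom{(p-1)(n-t)-1}{m-pt}\Pow^{m+n-t}\Pow^t.
\]
If $0<m\leq pn$, then
\begin{align*}
\Pow^m\Bow^n={}&\sum_{t=0}^{\lfloor m/p\rfloor}(-1)^{m+t}\binom{(p-1)(n-t)}{m-pt}\Bow^{m+n-t}\Pow^t\\
&+\sum_{t=0}^{\lfloor (m-1)/p\rfloor}(-1)^{m+t-1}\binom{(p-1)(n-t)-1}{m-pt-1}\Pow^{m+n-t}\Bow^t.
\end{align*}
\item (Cartan formulas.) For $x\in H^{a,b}_{\mot}$ and any $y$,
\begin{align*}
\Pow^n(xy)&=\sum_{r+s=n}\Pow^r(x)\Pow^s(y),\\
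\Bow^n(xy)&=\sum_{r+s=n}\bigl(\Bow^r(x)\Pow^s(y)+(-1)^a\Pow^r(x)\Bow^s(y)\bigr).
\end{align*}
\item $\Pow^n(x)=x^p$ for $x\in H^{2n,n}_{\mot}$.
\item $\Pow^n(x)=0$ for $x\in H^{a,b}_{\mot}$ with $a-b<n$ and $b\leq n$.
\item $\beta(xy)=\beta(x)y+(-1)^ax\beta(y)$ for $x\in H^{a,b}_{\mot}$ and any $y$.
\end{enumerate}
\end{thm}

These properties imply that the operations are bistable, that is, they commute with multiplication by the first Chern class of $\Oc(1)$ on $\Pb^1$.

\subsection{The algebra of operations}

The operations come from endomorphisms of the spectrum $H$ that represents mod-$p$ motivic cohomology. For a field $k$ of characteristic zero, let $\Ac_k^{\bi}$ be Voevodsky's Steenrod algebra. We also prove the second form of the main theorem, \cite[Theorem 1.2]{AE}.

\begin{thm}\label{thm:algebra}
There is a canonical homomorphism of bigraded $\Fb_p$-algebras from $\Ac^{\bi}_{\Qb}$ to the endomorphism algebra of $H\in\SH_{\Fb_p}$, which takes $\beta$ to $\beta$ and $\Pow^n$ to $\Pow^n$. The admissible monomials form a basis of its image over $H^{\bi}(\Fb_p)=\Fb_p$.
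\end{thm}

\subsection{Relations to earlier work}

Consider the inclusions
\[
\Spec(\Fb_p)\xrightarrow{\ i\ }\Spec(\Zb_p)\xleftarrow{\ j\ }\Spec(\Qb_p),
\]
and put $\psi=i^*j_*$. Frankland and Spitzweck \cite{FS} proved that $\psi H\simeq H\oplus\Sigma^{-1,-1}H$. Let $\iota$ and $\pi$ be the inclusion of and the projection onto the first summand, and let $e=\Id-\iota\pi$. To an operation $f$ over $\Qb_p$, Primozic \cite{Pri} attached the operation $\Phi(f)=\pi\psi(f)\iota$ over $\Fb_p$. The obstacle to transporting relations along $\Phi$ is the error term
\[
\Phi(fg)-\Phi(f)\Phi(g)=\pi\,\psi(f)\,e\,\psi(g)\,\iota .
\]

Primozic showed that, for a power operation $g$, the factor $e\,\psi(g)\,\iota$ vanishes on Chow groups. This gives the relations in bidegrees $(2n,n)$. Annala and Elmanto arrange that $e=0$. They prove that $H\simeq j_*H$ over $\Zb_p[p^{1/p^\infty}]$, a motivic form of a theorem of Nizio{\l}. This requires identifying Levine's localization sequence with a purity transformation, computing the effect of a ramified extension on Borel--Moore homology, and passing to the limit \cite[\S\S2.2, 3.1 and Appendix C]{AE}. Carmeli and Feng \cite{CF} met the same obstacle in syntomic cohomology, and they too get around it by infinite ramification.

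Our observation is that the \emph{other} factor, $\pi\,\psi(f)\,e$, is already zero over $\Zb_p$. The second summand of $\psi H$ is the ideal generated by a single class $\lambda$ in the coefficient ring. The Bockstein and the positive power operations kill $\lambda$ for degree reasons, so the Cartan formula in characteristic zero shows that they preserve this ideal. They therefore descend to the quotient ring $H$, together with their relations. This argument, Lemma~\ref{lem:key}, replaces the motivic Nizio{\l} theorem and all three steps leading to it.

The remaining steps follow known patterns. The formula for $\Phi$, and the deduction of (4) from base change for Eilenberg--Mac Lane spaces, are Primozic's. The deduction of (5) from (4) is Voevodsky's. The use of the procdh topology to reach singular schemes is taken from \cite{AE}.

\begin{rem}[Specialization in Milnor $K$-theory]
One should think of $\lambda$ as the symbol $\{p\}$, although we will not need this identification. Setting the symbol of a uniformizer equal to zero is how Milnor defines his specialization homomorphism \cite[\S2]{Mil70}, and $\pi$ is its analogue here. A similar idea underlies Ayoub's unipotent nearby cycles \cite{Ayo}. Ramification kills the same symbol by making $p$ a $p$th power.
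\end{rem}

\subsection{A comment on the full Steenrod algebra}

Bachmann and Hopkins \cite{BH} have recently determined all mod-$p$ operations in characteristic $p$ and deduced the Hopkins--Morel isomorphism. Their proof builds a new model of the motivic Eilenberg--Mac Lane spaces, using norms and the homology of $\Pb^1$-loop spaces. We neither use nor recover this much stronger result. Nor do we reprove the motivic Nizio{\l} theorem or the geometric applications of \cite{AE}.

\subsection{Notation}

We write $\SH_S$ for the stable motivic homotopy category of $S$ and $\one$ for its unit. The functor $\Sigma^{a,b}$ is the smash product with $S^{a-b}\wedge\Gb_m^{\wedge b}$, and $b$ is called the \emph{weight}. For a commutative ring spectrum $R$ and $E\in\SH_S$, put $R^{a,b}(E)=[E,\Sigma^{a,b}R]$. Classes on $E$ and on $E'$ have an external product on $E\otimes E'$. The cohomology of a pointed motivic space is that of its suspension spectrum, and unpointed spaces are given a disjoint base point.

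For a sequence $I=(\epsilon_0,s_1,\epsilon_1,\dots,s_k,\epsilon_k)$ with $\epsilon_r\in\{0,1\}$ and $s_r\geq0$, put
\[
\Pow^I=\beta^{\epsilon_0}\Pow^{s_1}\beta^{\epsilon_1}\cdots\Pow^{s_k}\beta^{\epsilon_k}.
\]
We identify sequences that differ by trailing zeros, and say that a sequence of this shape has \emph{length at most $k$}. It is \emph{admissible} if $s_r\geq ps_{r+1}+\epsilon_r$ for all $r\geq1$.

\section{Preliminaries}

This section states the results on which the construction rests. All of them predate \cite{AE}, and none of them concerns operations in characteristic $p$.

\subsection{Motivic cohomology over \texorpdfstring{$\Zb_p$}{Zp}}

Let $H=H\Zb/p\in\SH_S$ be Spitzweck's mod-$p$ motivic cohomology spectrum \cite{Spi}. It is a commutative ring spectrum. Together with its Bockstein it is stable under base change, and over a field it is Voevodsky's spectrum. Let $K_S(a,b)$ be the pointed motivic space $\Omega^\infty\Sigma^{a,b}H$, which represents $H^{a,b}$.

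The functor $\psi=i^*j_*\colon\SH_{\Qb_p}\to\SH_{\Fb_p}$ is exact and lax symmetric monoidal. It commutes with $\Sigma^{a,b}$, by the projection formula for invertible objects. Thus
\[
L:=\psi H
\]
is a commutative ring spectrum, and the unit $\Id\to j_*j^*$ induces a ring map $\iota\colon H\to L$ in $\SH_{\Fb_p}$.

\begin{thm}\label{thm:inputs}
\leavevmode
\begin{enumerate}[(a)]
\item \textup{(Geisser--Levine \cite{GL}.)} The ring $H^{\bi}(\Fb_p)$ is $\Fb_p$, in bidegree $(0,0)$.
\item \textup{(Frankland--Spitzweck \cite[Lemma 4.10]{FS}; see also \cite[\S2]{Pri}.)} There is an equivalence of $H$-modules $L\simeq H\oplus\Sigma^{-1,-1}H$.
\item \textup{(Primozic \cite{Pri}.)} For $n\geq1$, the map $i^*K_{\Zb_p}(2n,n)\to K_{\Fb_p}(2n,n)$ that classifies the pullback of the tautological class is an equivalence of motivic spaces.
\end{enumerate}
\end{thm}

Part (a) combines the vanishing of $H^{a,b}(\Fb_p)$ for $a\neq b$ with that of $K^M_b(\Fb_p)/p$ for $b>0$. Part (b) comes from Levine's localization theorem \cite{Lev}. Part (c) is established in the section of \cite{Pri} on $p$th powers and instability, by an argument credited there to Hoyois. We use it only to obtain property (4); at the same point, \cite{AE} uses a base change theorem from \cite{BEM}.

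\subsection{Operations in characteristic zero}

For a field $k$ of characteristic zero, $\Ac_k^{\bi}$ is the whole endomorphism algebra of $H\in\SH_k$ \cite{Voe10}, \cite[Theorem 1.1]{HKO}. It contains the \emph{scalars} $H^{\bi}(k)$, the Bockstein, and Voevodsky's operations $\Pow^n$ and $\Bow^n=\beta\Pow^n$. These are compatible with field extensions, and $\Pow^0=\Id$. For $p=2$ we have $\Pow^n=\Sq^{2n}$ and $\Bow^n=\Sq^{2n+1}$, and we write $\tau\in H^{0,1}(k)$ and $\rho\in H^{1,1}(k)$ for the two classes defined by $-1$.

\begin{thm}[Voevodsky]\label{thm:char0}
Let $k$ be a field of characteristic zero.
\begin{enumerate}[(a)]
\item The admissible monomials form a basis of $\Ac_k^{\bi}$ as a left $H^{\bi}(k)$-module.
\item The relations of Theorem~\ref{thm:main}(2) hold in $\Ac_k^{\bi}$ if $p$ is odd. If $p=2$, they hold modulo $\tau\Ac_k^{\bi}+\rho\Ac_k^{\bi}$.
\item For $E,E'\in\SH_k$, $x\in H^{a,b}(E)$ and $y\in H^{\bi}(E')$,
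\begin{align}
\beta(xy)&=\beta(x)y+(-1)^ax\beta(y),\label{eq:leibniz}\\
\Pow^n(xy)&=\sum_{r+s=n}\Pow^r(x)\Pow^s(y)+\tau\sum_{r+s=n-1}\Bow^r(x)\Bow^s(y),\label{eq:cartan}
\end{align}
where the last sum is omitted if $p$ is odd.
\item If $\Xfr$ is a pointed motivic space and $x\in H^{2n,n}(\Xfr)$, then $\Pow^n(x)=x^p$.
\end{enumerate}
\end{thm}

See \cite[\S\S8--11]{Voe03}, with the corrections at $p=2$ given in \cite{Rio} and \cite[\S5]{HKO}. The form of (b) at $p=2$ results from the relations for $\Sq^{2m}\Sq^{2n}$ and $\Sq^{2m}\Sq^{2n+1}$ and the congruences $\binom{2c}{2d}\equiv\binom{2c+1}{2d}\equiv\binom cd \pmod 2$.

\begin{rem}[From spaces to spectra]\label{rem:spectra}
Part (c) amounts to its universal case $E=E'=H$, which consists of equalities between maps out of $H\otimes H$. Voevodsky states it for spaces, so we recall how the universal case follows. Write $H\otimes H$ as the colimit of the spectra
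\[
E_m=\Sigma^{-4m,-2m}\Sigma^\infty\bigl(K_k(2m,m)\wedge K_k(2m,m)\bigr).
\]
The difference of the two sides of either formula vanishes on each $E_m$. Its $H$-linear extension to $H\otimes H\otimes H$ is therefore zero on bigraded homotopy groups, as spheres are compact. But $H\otimes H\otimes H$ is a sum of bigraded suspensions of the module $H$ \cite[Theorem 1.1]{HKO}, so this extension is zero.
\end{rem}

\subsection{Motivic cohomology of singular schemes}\label{ssec:singular}

For $E\in\SH_{\Fb_p}$, let $\omega^\infty E$ be the presheaf of spectra that it represents on $\Sm_{\Fb_p}$. For a presheaf $G$ of spaces or spectra on $\Sm_{\Fb_p}$, let $G^\sharp$ be the procdh sheafification of its left Kan extension to $\Fb_p$-schemes of finite type. The definition of the procdh topology \cite{KS} will play no role.

\begin{thm}\label{thm:singular}
Let $\Zb(b)^{\mot}$ be the motivic complexes of \cite{EM}.
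\begin{enumerate}[(a)]
\item \textup{(Kelly--Saito \cite[Corollary 1.11]{KS}.)} The identification of the two theories on smooth schemes induces equivalences $(\omega^\infty\Sigma^{0,b}H\Zb)^\sharp\simeq\Zb(b)^{\mot}$ on $\Fb_p$-schemes of finite type.
\item \textup{(Elmanto--Morrow \cite[Theorem 1.1]{EM}.)} The functor $\Zb(b)^{\mot}$ takes cofiltered limits of qcqs $\Fb_p$-schemes with affine transition maps to colimits.
\end{enumerate}
\end{thm}

The equivalences in (a) respect products, because they are adjoint to a multiplicative identification on smooth schemes.

\section{Power operations in characteristic \texorpdfstring{$p$}{p}}

\subsection{A specialization theorem}

Everything will be deduced from the following statement.

\begin{thm}\label{thm:specialization}
The map $\iota\colon H\to L$ has a unique $H$-linear retraction $\pi$ up to homotopy, and $\pi$ preserves products. For $f\in\Ac^{\bi}_{\Qb_p}$, the endomorphism $\Phi(f):=\pi\,\psi(f)\,\iota$ of $H$ satisfies
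\begin{equation}\label{eq:intertwine}
\pi\,\psi(f)=\Phi(f)\,\pi .
\end{equation}
If $f$ is a scalar of positive weight, then $\Phi(f)=0$.
\end{thm}

Before proving it, we record the consequence that disposes of the error term.

\begin{cor}\label{cor:algebra}
The map $\Phi$ is a homomorphism of bigraded $\Fb_p$-algebras.
\end{cor}

\begin{proof}
It is additive and unital, and \eqref{eq:intertwine} gives
\[
\Phi(fg)=\pi\,\psi(f)\,\psi(g)\,\iota=\Phi(f)\,\pi\,\psi(g)\,\iota=\Phi(f)\Phi(g).\qedhere
\]
\end{proof}

For $E\in\SH_{\Fb_p}$, let $f\in\Ac^{\bi}_{\Qb_p}$ act on $L^{\bi}(E)$ through $\psi(f)$. Since $\psi$ is lax monoidal, a scalar acts as multiplication by an element of $L^{\bi}(\one)$ of the same bidegree. Moreover, \eqref{eq:leibniz} and \eqref{eq:cartan} hold in $L$-cohomology. Indeed, they are equalities between maps out of $H\otimes H$, so we may apply $\psi$ and precompose with the natural map $L\otimes L\to\psi(H\otimes H)$.

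\begin{lem}[The unwanted summand is a stable ideal]\label{lem:key}
We have $L^{\bi}(\one)=\Fb_p[\lambda]/(\lambda^2)$ with $\lambda$ of bidegree $(1,1)$, and $L$ is the free $H$-module on $1$ and $\lambda$. For every $E\in\SH_{\Fb_p}$, the subgroup $\lambda L^{\bi}(E)$ is stable under $\Ac^{\bi}_{\Qb_p}$.
\end{lem}

\begin{proof}
By Theorem~\ref{thm:inputs}(a,b), the ring $L^{\bi}(\one)$ is one-dimensional in bidegrees $(0,0)$ and $(1,1)$ and zero elsewhere. Any two nonzero elements in these bidegrees form a basis of the $H$-module $L$. This proves the first sentence.

In particular, $\beta(\lambda)=0$ and $\Pow^r(\lambda)=0$ for $r>0$, since these classes lie in groups that are zero. Now \eqref{eq:leibniz} and \eqref{eq:cartan} give
\[
\beta(\lambda x)=-\lambda\,\beta(x),\qquad \Pow^n(\lambda x)=\lambda\,\Pow^n(x)
\]
for all $x\in L^{\bi}(E)$. Scalars also commute with $\lambda$ up to sign. By Theorem~\ref{thm:char0}(a), these operations generate $\Ac^{\bi}_{\Qb_p}$.
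\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:specialization}]
An $H$-linear retraction is determined by the image of $\lambda$, which lies in $H^{1,1}(\Fb_p)=0$. So there is exactly one. On cohomology it is the projection
\[
L^{\bi}(E)=H^{\bi}(E)\oplus\lambda H^{\bi}(E)\longrightarrow H^{\bi}(E).
\]
As $\lambda^2=0$, this is reduction modulo $\lambda L^{\bi}(E)$, and so it preserves products.

Take $E=L$. The class $\Id-\iota\pi\in L^{0,0}(L)$ is killed by $\pi$, so it lies in $\lambda L^{\bi}(L)$. By Lemma~\ref{lem:key}, so does its image under $f$. Hence $\pi\,\psi(f)\,(\Id-\iota\pi)=0$, which is \eqref{eq:intertwine}.

Finally, since $\pi$ preserves products, $\Phi$ takes a scalar to multiplication by an element of $H^{\bi}(\Fb_p)$ of the same bidegree. In positive weight this element is zero.
\end{proof}

\begin{rem}[Agreement with \cite{AE}]
The map $\Phi$ produces the same operations as the ramified construction; this will not be used below. Let $\psi'$ and $\iota'$ be the analogues of $\psi$ and $\iota$ for $\Zb_p[p^{1/p^\infty}]$. By \cite[Corollary 3.2]{AE}, the map $\iota'$ is invertible, and the operation attached there to the base change of $f$ is $f'=\iota'^{-1}\psi'(f)\,\iota'$. The exchange transformation gives a map of $H$-algebras $L\to\psi'H\simeq H$, which must be $\pi$. Its naturality says that $\pi\,\psi(f)=f'\pi$, so $f'=\Phi(f)$.
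\end{rem}

\subsection{The operations and their relations}

Define endomorphisms of $H\in\SH_{\Fb_p}$ by $\Pow^n:=\Phi(\Pow^n)$ and $\Bow^n:=\beta\Pow^n$.

\begin{thm}\label{thm:spectrum}
We have $\Phi(\beta)=\beta$. Properties (1), (2), (3) and (6) of Theorem~\ref{thm:main} hold in the $H$-cohomology of all objects of $\SH_{\Fb_p}$, with external products. Properties (4) and (5) hold in the $H$-cohomology of all pointed motivic spaces over $\Fb_p$.
\end{thm}

\begin{proof}
We first show that for $Y\in\SH_{\Zb_p}$, classes $y,z\in H^{\bi}(Y)$ and $f\in\Ac^{\bi}_{\Qb_p}$,
\begin{equation}\label{eq:lift}
f(j^*y)=j^*z\quad\Longrightarrow\quad\Phi(f)(i^*y)=i^*z.
\end{equation}
The map
\[
H^{\bi}(j^*Y)=(j_*H)^{\bi}(Y)\xrightarrow{\ i^*\ }L^{\bi}(i^*Y)
\]
commutes with $f$. It takes $j^*y$ to $\iota(i^*y)$ and $j^*z$ to $\iota(i^*z)$. Thus $\psi(f)\iota(i^*y)=\iota(i^*z)$, and applying $\pi$ proves \eqref{eq:lift}. The case $Y=H$, $y=\Id$, $z=\beta$ gives $\Phi(\beta)=\beta$.

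Property (1) is clear. For (2), apply the homomorphism $\Phi$ to Theorem~\ref{thm:char0}(b); when $p=2$, it kills $\tau$ and $\rho$. For (3) and (6), write down \eqref{eq:leibniz} and \eqref{eq:cartan} for the classes $\iota x$ and $\iota y$ in $L$-cohomology, and apply $\pi$. Both $\iota$ and $\pi$ preserve products, and $\pi$ kills multiples of $\tau$. We obtain (6) and the formula for $\Pow^n(xy)$, and these two imply the formula for $\Bow^n(xy)$.

For (4) with $n\geq1$, let $Y=\Sigma^\infty K_{\Zb_p}(2n,n)$ and let $y$ be the tautological class. Then $\Pow^n(j^*y)=j^*(y^p)$ by Theorem~\ref{thm:char0}(d), so $\Pow^n(i^*y)=(i^*y)^p$ by \eqref{eq:lift}. By Theorem~\ref{thm:inputs}(c), $i^*y$ is the universal class of bidegree $(2n,n)$ over $\Fb_p$, and (4) follows. For $n=0$, the space $K_{\Fb_p}(0,0)$ is the constant sheaf $\Fb_p$, on which $x^p=x$.

For (5), we argue as in \cite[Lemma 9.9]{Voe03}. The suspension isomorphism commutes with $\Pow^n$, and it turns $x\in H^{a,b}(\Xfr)$ into a class of bidegree $(2n,n)$ on $S^{n+b-a}\wedge\Gb_m^{\wedge(n-b)}\wedge\Xfr$. There $\Pow^n$ is the $p$th power. Since $n+b-a\geq1$, this space is a simplicial suspension, and its cup products vanish.
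\end{proof}

To separate the admissible monomials, we adapt the classical computation on products of lens spaces; compare \cite{Mil58} and \cite[Proposition 11.4]{Voe03}. We use the following consequence of \cite[Theorem 6.10]{Voe03}, which is valid in every characteristic. There are classes $u\in H^{1,1}(B\mu_p)$ and $v=\beta(u)\in H^{2,1}(B\mu_p)$ such that every class on $B\mu_p\times\Xfr$ has a unique expansion
\[
\sum_{m\geq0}(v^mx_m+uv^mx'_m),\qquad x_m,x'_m\in H^{\bi}(\Xfr).
\]

\begin{cor}\label{cor:independent}
The admissible monomials are linearly independent over $\Fb_p$, even as operations on the cohomology of the spaces $(B\mu_p)^N$, $N\geq0$.
\end{cor}

\begin{proof}
By Theorem~\ref{thm:spectrum}, the total operation $\sum_n\Pow^n$ fixes $u$ and sends $v$ to $v+v^p$. It therefore sends $v^{p^m}$ to $v^{p^m}+v^{p^{m+1}}$. Also $\beta(v^{p^m})=0$.

Suppose that $\sum_Ic_I\Pow^I$ vanishes on all these spaces, where the sum is nonempty, the $I$ are distinct and admissible, and all $c_I\neq0$. Choose such a relation in which the largest entry sum of any $I$ is as small as possible. Some $I$ is nonzero, since $\Id\neq0$. Let $k$ be least such that every $I$ has length at most $k$. Define a class $w$ and a nonzero sequence $J$ of length at most $k$ by
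\[
\begin{array}{lll}
w=u,&J=(0,p^{k-1},\dots,0,p,0,1,1)&\text{if some $I$ has $\epsilon_k=1$,}\\[2pt]
w=v,&J=(0,p^{k-1},\dots,0,p,0,1,0)&\text{otherwise.}
\end{array}
\]
If $k=0$, we are in the first case and $J=(1)$.

Let $J'$ be any sequence of length at most $k$. By the first paragraph, $\Pow^{J'}(w)$ is $0$, $u$ or some $v^{p^m}$, and it is $v^{p^k}$ exactly when $J'=J$. For a class $x$ on $(B\mu_p)^N$, properties (3) and (6) give
\[
\Pow^I(wx)=\sum_{J'+J''=I}\pm\,\Pow^{J'}(w)\,\Pow^{J''}(x)
\]
on $B\mu_p\times(B\mu_p)^N$, with signs that do not depend on $x$. Apply our relation to $wx$ and take the coefficient of $v^{p^k}$. The result is
\[
\sum_{I\geq J}\pm\,c_I\,\Pow^{I-J}(x)=0,
\]
where $\geq$ is meant entry by entry.

By admissibility and the choice of $k$ and $J$, at least one $I$ satisfies $I\geq J$. Each $I-J$ is admissible, because subtracting $J$ leaves $s_r-ps_{r+1}-\epsilon_r$ unchanged for $1\leq r<k$, and $I-J$ has $\epsilon_k=0$. We have found a relation with smaller entry sums, which is a contradiction.
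\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:algebra}]
Take the composite of the base change $\Ac^{\bi}_{\Qb}\to\Ac^{\bi}_{\Qb_p}$ with $\Phi$. It involves no choices, and it is an algebra homomorphism by Corollary~\ref{cor:algebra}. It takes scalars into $\Fb_p$, so by Theorem~\ref{thm:char0}(a) its image is spanned by the admissible monomials. They are independent by Corollary~\ref{cor:independent}.
\end{proof}

\subsection{Passing to all \texorpdfstring{$\Fb_p$}{Fp}-schemes}

It remains to apply the functor $(-)^\sharp$ of \S\ref{ssec:singular}. The unstable properties (4) and (5) need one formal lemma; the siftedness argument in it also appears in \cite{AE}.

\begin{lem}\label{lem:loops}
If $G$ is a presheaf of connective spectra on $\Sm_{\Fb_p}$, then the canonical map $(\Omega^\infty G)^\sharp\to\Omega^\infty(G^\sharp)$ is an equivalence. It is natural in $G$ and compatible with pairings.
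\end{lem}

\begin{proof}
The left Kan extension of $G$ has the value $\colim_{X\to U}G(U)$ at $X$, where $U$ runs over smooth schemes. Products of smooth schemes provide finite coproducts in the indexing category, so this category is sifted. On connective spectra, $\Omega^\infty$ preserves sifted colimits \cite[Proposition 1.4.3.9]{Lur}. It also commutes with sheafification, because sheafification is left exact. This proves the equivalence. The last sentence holds because the map arises by adjunction from the symmetric monoidal equivalence $\Sigma^\infty\circ(-)^\sharp\simeq(-)^\sharp\circ\Sigma^\infty$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By Theorem~\ref{thm:singular}(b) and Noetherian approximation, $H^{\bi}_{\mot}(X)$ is the filtered colimit of the rings $H^{\bi}_{\mot}(X_0)$ over all maps from $X$ to $\Fb_p$-schemes $X_0$ of finite type. Natural operations on schemes of finite type therefore extend uniquely to qcqs schemes, and identities between them persist. So we may restrict to schemes of finite type.

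The functor $E\mapsto(\omega^\infty E)^\sharp$ is exact and lax symmetric monoidal. By Theorem~\ref{thm:singular}(a), it takes $\Sigma^{a,b}H$ to $\Fb_p(b)^{\mot}[a]$, compatibly with products and Bocksteins. Applying it to the suspensions of $\Pow^n$ and $\Bow^n$ defines the operations. By Theorem~\ref{thm:spectrum}, properties (1), (2), (3) and (6) hold as equalities between maps out of suspensions of $H$ or of $H\otimes H$. The functor preserves such equalities.

Now put $K^{\mot}(a,b)=\Omega^\infty(\Fb_p(b)^{\mot}[a])$, so that
\[
\pi_r\bigl(K^{\mot}(a,b)(X)\bigr)=H^{a-r,b}_{\mot}(X)\qquad(r\geq0).
\]
Smooth schemes have no motivic cohomology of weight $b$ in degrees above $2b$ \cite[Theorem 19.3]{MVW}. Hence Lemma~\ref{lem:loops} gives
\begin{equation}\label{eq:spaces}
K^{\mot}(a,b)\simeq K_{\Fb_p}(a,b)^\sharp\qquad\text{for }a\geq2b.
\end{equation}
Products and the $\Pow^n$ preserve this range of bidegrees, and \eqref{eq:spaces} is compatible with them.

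By Theorem~\ref{thm:spectrum}, the pointed map $\Pow^n\colon K_{\Fb_p}(2n,n)\to K_{\Fb_p}(2pn,pn)$ is homotopic to the $p$th power. By \eqref{eq:spaces}, the same is true on the space $A=K^{\mot}(2n,n)(X)$. On $\pi_0$ this is property (4). The $p$th power factors through the diagonal $A\to A^{\wedge p}$. The diagonal is zero on $\pi_r$ for $r\geq1$, since every map $S^r\to S^{pr}$ is null. This proves (5) when $b=n$.

Finally, let $b<n$. By Theorem~\ref{thm:spectrum}, applied to the tautological class, the pointed map $\Pow^n$ is null on $K_{\Fb_p}(n+b-1,b)$. Since $n+b-1\geq2b$, it is also null on $K^{\mot}(n+b-1,b)$, by \eqref{eq:spaces}. Taking homotopy groups shows that $\Pow^n$ vanishes on $H^{a,b}_{\mot}(X)$ for all $a\leq n+b-1$, which is the rest of (5).
\end{proof}

\begin{rem}[The other prime field]
Theorem~\ref{thm:singular} holds over $\Qb$ as well. The last proof therefore also extends Voevodsky's operations to all qcqs $\Qb$-schemes. There the relations at $p=2$ keep their terms in $\tau$ and $\rho$.
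\end{rem}

\end{document}
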